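\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tud}{\mathrm{d}}
\newcommand{\inv}{|_{p\rightarrow p^{-1}}}
\newcommand{\zcc}{\zeta^{\mathrm{cc}}}
\newcommand{\zirr}{\zeta^{\mathrm{irr}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Pf}{Pf}
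\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of local functional equations]{A short proof of the
functional equations\\ for zeta functions of groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voll's local functional equations for the
subring zeta functions of rings. It also yields his equations for the
subgroup, conjugacy and representation zeta functions of finitely
generated torsion-free nilpotent groups, and for their normal zeta
functions in class~$2$. Up to an explicit factor, each of these local
zeta functions is a single integral, over the whole of a $p$-adic affine
space, of a product of powers of norms of rational functions. For such an
integral the functional equation follows from a computation of Denef and
Meuser, which we include. Flag varieties, Stanley's reciprocity theorem
and the combinatorics of the symmetric group are not needed.
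\end{abstract}
\maketitle

\section{Introduction}

In \cite{GSS}, Grunewald, Segal and Smith began the study of the series
$$\zeta_G(s)=\sum_{H\leq G}|G:H|^{-s}$$
that counts the subgroups of finite index in a finitely generated
torsion-free nilpotent group $G$ (a \emph{$\T$-group}). They also
considered its analogue $\zeta_L(s)$ for the subrings of a \emph{ring}
$L$, that is, of a finitely generated abelian group equipped with a
bi-additive product. These series are Euler products, and their factors
$\zeta_{G,p}(s)$ and $\zeta_{L,p}(s)=\zeta_{L\otimes\Zp}(s)$ are rational
in $p^{-s}$. For the free abelian group one finds
\begin{equation}\label{abelian}
\zeta_{\Z^n,p}(s)=\prod_{i=0}^{n-1}(1-p^{i-s})^{-1}\qquad(s>n-1)
\end{equation}
(\cite[Proposition 1.1]{GSS}). Replacing $p$ by $p^{-1}$ multiplies this
expression by $(-1)^np^{\binom n2-ns}$.

In general the dependence on $p$ involves numbers of points on varieties
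(\cite{duSG}), so the inversion of $p$ requires a definition. Suppose
that, for almost all primes $p$,
\begin{equation}\label{formula}
f_p(s)=\sum_t b_t(p)\,W_t(p,p^{-s}).
\end{equation}
Here the sum is finite, $W_t\in\Q(X,Y)$, and $b_t(p)$ is the number of
$\Fp$-points on the reduction of a smooth projective variety $V_t$ over
$\Q$. As Poincar\'e duality suggests, one sets
\begin{equation}\label{inversion}
f_p(s)\inv:=\sum_t p^{-\dim V_t}\,b_t(p)\,W_t(p^{-1},p^{s}).
\end{equation}
Voll \cite{Voll10} proved that, in this sense, the symmetry of
\eqref{abelian} is shared by all rings and all $\T$-groups, and that three
further kinds of zeta function have similar symmetries. The purpose of the
present paper is to give simpler proofs of these results.

\subsection{Statement of results}

Theorems \ref{rings}--\ref{reps} below are the four main theorems of
\cite{Voll10}, in their original generality. The principal one is

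\begin{thmx}\label{rings}
For every ring $L$ of torsion-free rank $n$ there are finitely many smooth
projective varieties $V_t$ over $\Q$ and functions $W_t\in\Q(X,Y)$ such
that, for almost all primes $p$,
\begin{enumerate}
\item[(a)] $\zeta_{L,p}(s)=\sum_t b_t(p)W_t(p,p^{-s})$, and
\item[(b)] $\zeta_{L,p}(s)\inv=(-1)^np^{\binom n2-ns}\zeta_{L,p}(s)$.
\end{enumerate}
\end{thmx}

In the remaining statements, too, the existence of a formula
\eqref{formula} is part of the assertion. Rossmann \cite{Rossmann} has
shown that the functional equations do not depend on the formula chosen;
we make no use of this fact.

\begin{corollary}\label{groups}
If $G$ is a $\T$-group of Hirsch length $n$ then, for almost all $p$,
$$\zeta_{G,p}(s)\inv=(-1)^np^{\binom n2-ns}\zeta_{G,p}(s).$$
\end{corollary}

Let $\zcc_{G,p}(s)$ and $\zeta^\triangleleft_{G,p}(s)$ denote the sums of
$|G:H|^{-s}$ over the conjugacy classes of subgroups of $p$-power index,
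and over the normal subgroups of $p$-power index, respectively.

\begin{thmx}\label{conj}
If $G$ is a $\T$-group of Hirsch length $n$ then, for almost all $p$,
$$\zcc_{G,p}(s)\inv=(-1)^np^{\binom n2-ns}\zcc_{G,p}(s).$$
\end{thmx}

\begin{thmx}\label{normal}
If $G$ is a $\T$-group of class $2$ and Hirsch length $n$, and $G/Z(G)$
has rank $d$, then, for almost all $p$,
$$\zeta^\triangleleft_{G,p}(s)\inv
=(-1)^np^{\binom n2-(n+d)s}\zeta^\triangleleft_{G,p}(s).$$
\end{thmx}

Two irreducible complex characters of $G$ are \emph{twist-equivalent} if
one is the product of the other with a linear character. Put
$\zirr_{G,p}(s)=\sum_{k\geq0}a_{p^k}p^{-ks}$, where $a_{p^k}$ is the number
of twist classes of irreducible characters of degree $p^k$.

\begin{thmx}\label{reps}
If $G$ is a $\T$-group and $[G,G]$ has Hirsch length $n$ then, for almost
all~$p$,
$$\zirr_{G,p}(s)\inv=p^n\,\zirr_{G,p}(s).$$
\end{thmx}

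All of these statements are trivial for $n=0$, and we assume $n\geq1$.

\subsection{Outline of the method and related work}\label{outline}

Regard the columns of $M\in\GL_n(\Qp)$ as a basis of $L\otimes\Qp$, and
let $c(M)$ be the array of structure constants in this basis.
Theorem~\ref{rings} rests on the identity
\begin{equation}\label{key}
(1+p^{-ns})\prod_{i=1}^n(1-p^{-i})\cdot\zeta_{L,p}(s)
=\int_{\Mat_n(\Qp)}\frac{|\det M|^{s-n}}{\|1,M,c(M)\|^{2ns}}\,|\tud M|,
\end{equation}
where $\|\cdot\|$ is the maximum norm. To prove it one sums a geometric
series. The domain of integration is a whole affine space, and hence, up
to a null set, a projective variety. It follows that inverting $p$
multiplies the integral by $p^{n^2}$. The factor in front of
$\zeta_{L,p}(s)$ is multiplied by $(-1)^np^{\binom{n+1}2+ns}$, and
Theorem~\ref{rings} follows on dividing.

The proof in \cite{Voll10} sorts lattices by elementary divisor type and
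attaches to each of the $2^{n-1}$ types an integral over the flag variety,
with auxiliary variables. Principalisation of suitable Borel-invariant
ideals leaves sums with piecewise linear exponents. Stanley's reciprocity
theorem then gives `inversion properties' that link the different types,
and a symmetry of the symmetric group assembles these into the functional
equation. The later functional equations in \cite{AKOV,SV,Voll19} build
on the same machinery. Of the steps just listed we keep only
principalisation. We do not recover the inversion properties of the
individual types, and our integrals, which have $n^2$ variables, are not
meant for explicit computation.

Several ingredients are borrowed. The proof of Theorem~\ref{integrals} is
the argument of Denef \cite{Denef} and Denef--Meuser \cite{DM}, with
principalisation in place of embedded resolution as in \cite{VZ}. The same
computation gives the duality for stringy invariants in
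\cite[Theorem~3.7]{Batyrev} and \cite[\S2.7]{Veys}, and we claim no novelty
for it. Counting subrings by integrating over their bases goes back to
\cite{GSS,duSG}, where the bases are triangular and the domain is cut out
by divisibility conditions. The use of the largest subring in a homothety
class, and of minors to compute indices, is from \cite{Voll10}. The closest
precedent for Proposition~\ref{lattices} is \cite[\S2.1]{Voll19}. There a
sum over half of a $\Z$-orbit of lattice classes is extended, with a
damping factor, to the whole orbit, before being passed to the machinery
of \cite{Voll10}. The non-scalar dilation in Section~\ref{sec normal} also
comes from \cite{Voll19}. What we believe to be new is the description of
each zeta function by one integral such as \eqref{key}, to which the
Denef--Meuser argument applies directly.

\subsection{Organisation and notation}

Section~\ref{sec integrals} proves a functional equation for integrals
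over $\Qp^m$ and transfers it to sums over lattices. The four parts of
Section~\ref{sec applications} deduce Theorems \ref{rings}--\ref{reps}.
The proof of Theorem~\ref{rings} ends with Section~\ref{sec rings}, and the
only deep result that it uses is Hironaka's theorem. The statements about
groups also require standard results that translate them into statements
about Lie rings; we quote these where they are needed.

\medskip
\begin{tabular}{l|l}
$|x|$ & the $p$-adic absolute value, $|p|=p^{-1}$\\
$\|\Phi\|$ & $\max_{x\in\Phi}|x|$; a matrix stands for the set of its entries\\
$|\tud y|$ & Haar measure on $\Qp^m$, giving $\Zp^m$ measure $1$\\
$L_p$ & $L\otimes\Zp$\\
lattice & a subgroup $M\Zp^n$ of $\Qp^n$, where $M\in\GL_n(\Qp)$
\end{tabular}
\medskip

\noindent Varieties over $\Q$ need not be geometrically irreducible. The
variable $s$ is real and large, which suffices for identities between
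power series in $p^{-s}$. The series and integrals below then have
non-negative terms and may be rearranged freely.

\section{Functional equations for integrals over affine space}
\label{sec integrals}

We call a family $(f_p(s))_p$ \emph{reciprocal with factor}
$\varepsilon(p,p^{-s})$ if, for almost all $p$, it is given by a formula
\eqref{formula} in which every term satisfies
$$X^{-\dim V_t}\,W_t(X^{-1},Y^{-1})=\varepsilon(X,Y)\,W_t(X,Y).$$
By \eqref{inversion} we then have
$f_p(s)\inv=\varepsilon(p,p^{-s})f_p(s)$.

\subsection{The basic result}

Let $\Phi$ be a finite subset of $\Q(y_1,\dots,y_m)$ with a non-zero
element. For each $p$, the function $y\mapsto\|\Phi(y)\|$ is defined and
positive almost everywhere on $\Qp^m$. We call it a \emph{norm function}.
A \emph{weight} is a product
$$w(y)=\prod_{j=1}^k\|\Phi_j(y)\|^{e_j},\qquad e_j\in\Z+\Z s,$$
of powers of norm functions. The $\Phi_j$ and $e_j$ do not depend on $p$.
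We need principalisation of ideals in the following form.

\begin{quoted}[Hironaka \cite{Hironaka}; see {\cite[Chapter 3]{Kollar}}]
Let $\mathcal I$ be a non-zero ideal sheaf on $\mathbb P^m_\Q$. There are
a smooth projective variety $V$ over $\Q$ and a morphism
$\pi:V\to\mathbb P^m$ which is an isomorphism over the complement of the
zero locus of $\mathcal I$, such that $\mathcal I\mathcal O_V$ is the ideal
of a divisor whose support has simple normal crossings.
\end{quoted}

\begin{theorem}\label{integrals}
Let $w$ be a weight such that, for almost all $p$, the integral
$$I_p(s)=\int_{\Qp^m}w(y)\,|\tud y|$$
is finite for large $s$. Then $(I_p(s))_p$ is reciprocal with factor $p^m$.
\end{theorem}

\begin{proof}
Write $y_i=x_i/x_0$. Choose a non-zero form $g\in\Q[x_0,\dots,x_m]$,
divisible by $x_0$, such that every $g\Phi_j$ consists of forms. Apply
Hironaka's theorem to the product of the ideal sheaves
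$(g),(g\Phi_1),\dots,(g\Phi_k)$, and let $E_u$, $u\in T$, be the components
of the resulting divisor. Then $\pi$ identifies
$V\setminus\bigcup_uE_u$ with a dense open subset of $\mathbb A^m$. Since
factors of an invertible ideal are invertible, each $\Phi_j$ generates on
$V$ the fractional ideal of a divisor $\sum_uN_{uj}E_u$. The divisor of
$\pi^*(\tud y_1\wedge\dots\wedge\tud y_m)$ has the form
$\sum_u(\nu_u-1)E_u$. The integers $N_{uj}$ and $\nu_u$ may have either
sign. Put
$$A_u=\nu_u+\sum_jN_{uj}e_j\in\Z+\Z s.$$

Cover $V$ by finitely many affine charts, each with \'etale coordinates
$z=(z_1,\dots,z_m)$, such that the $E_u$ meeting the chart are defined
there by distinct coordinates, which we denote by $z_u$. On a chart we
have
\begin{equation}\label{monomial}
\pi^*\phi=c_\phi\prod_uz_u^{N_{uj}}\quad(\phi\in\Phi_j),\qquad
\pi^*\tud y=c\prod_uz_u^{\nu_u-1}\,\tud z,
\end{equation}
where $c$ is a unit and, for each $j$, the $c_\phi$ are regular functions
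generating the unit ideal. These finitely many data, with all the stated
properties, extend to a smooth projective model of $V$ over $\Z[1/\Delta]$
for some integer $\Delta\geq1$. Let $p\nmid\Delta$ be a prime for which
$I_p(s)$ is finite for large $s$.

The map $\pi$ identifies $V(\Qp)$ with $\Qp^m$ up to null sets. As $V$ is
projective, $V(\Qp)=V(\Zp)$ is the disjoint union of the fibres $B_a$ of
reduction modulo $p$, for $a\in V(\Fp)$. Fix $a$ and a chart containing
it, and put $U(a)=\{u\in T\mid a\in E_u(\Fp)\}$. By Hensel's lemma, $z$
maps $B_a$ isomorphically onto a coset of $p\Zp^m$. On $B_a$ we have
$|c|=\max_{\phi\in\Phi_j}|c_\phi|=1$. Moreover $z_u$ ranges over $p\Zp$ if
$u\in U(a)$, and is a unit otherwise. By \eqref{monomial} and the change
of variables formula, $B_a$ contributes to $I_p(s)$ the amount
$$p^{-(m-|U(a)|)}\prod_{u\in U(a)}\int_{p\Zp}|z|^{A_u-1}|\tud z|
=p^{-m}\prod_{u\in U(a)}\frac{p-1}{p^{A_u}-1}.$$
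The integrals on the left converge because $I_p(s)$ is finite. In
particular, an index $u$ for which $A_u$ is identically zero lies in no
$U(a)$, and we delete all such indices from $T$.

Now write
$$\frac{p-1}{p^{A_u}-1}=1+R_u,\qquad R_u=\frac{p-p^{A_u}}{p^{A_u}-1}.$$
Expanding the products and summing over $a$ gives
\begin{equation}\label{denef}
I_p(s)=\sum_{U\subseteq T}|E_U(\Fp)|\cdot p^{-m}\prod_{u\in U}R_u,
\end{equation}
where $E_U=\bigcap_{u\in U}E_u$ and $E_\varnothing=V$. Each non-empty $E_U$
is smooth and projective of pure dimension $m-|U|$. Taking the connected
components of the $E_U$ as the $V_t$, we see that \eqref{denef} has the
form \eqref{formula}. Inverting $p$ and $p^{-s}$ turns $R_u$ into
$p^{-1}R_u$. It therefore multiplies each term belonging to $U$ by
$p^{-(m-|U|)}\cdot p^{2m}\cdot p^{-|U|}=p^m$.
\end{proof}

\begin{example}\label{example}
For $m=1$ and $w=\|1,y\|^{-s}$ we may take $V=\mathbb P^1$, with the single
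divisor $\infty$ and $A_\infty=s-1$. Then \eqref{denef} reads
$$I_p(s)=p^{-1}\Bigl(p+1+\frac{p-p^{s-1}}{p^{s-1}-1}\Bigr)
=\frac{1-p^{-s}}{1-p^{1-s}},$$
and inverting $p$ does multiply this by $p$.
\end{example}

\subsection{A first application: Sums over lattices}

We now take as variables the $n^2$ entries of a matrix $M$. A weight or
norm function is \emph{defined on lattices} if, for every $p$, it is
defined and positive on $\GL_n(\Qp)$ and depends only on
$\Lambda=M\Zp^n$. An example is $|\det M|$, which equals
$|\Zp^n:\Lambda|^{-1}$ when $\Lambda\subseteq\Zp^n$. Theorems~\ref{rings}
and~\ref{conj} use the next result with $r=1$ and with $\delta_1$ the
scalar $p$; Theorem~\ref{normal} uses it with $r=2$.

\begin{proposition}\label{lattices}
Let $w$ be a weight and $h_1,\dots,h_r$ norm functions, all defined on
lattices, and let $k_1,\dots,k_r$ be positive integers. Assume that the
following hold for almost all~$p$.
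\begin{enumerate}
\item[(i)] There are commuting $\delta_1,\dots,\delta_r\in\GL_n(\Qp)$ such
that replacing $\Lambda$ by $\delta_j\Lambda$ multiplies $w$ by
$p^{-k_js}$, multiplies $h_j$ by $p^{-1}$, and leaves $h_i$ unchanged for
$i\neq j$.
\item[(ii)] The sum $D_p(s)=\sum w(\Lambda)$ over the lattices with
$h_1(\Lambda),\dots,h_r(\Lambda)\leq1$ is finite for large~$s$.
\end{enumerate}
Then $(D_p(s))_p$ is reciprocal with factor
$(-1)^np^{\binom n2-(k_1+\dots+k_r)s}$.
\end{proposition}

\begin{proof}
The $h_j$ take their values in $p^\Z$. By (i), every lattice is therefore
uniquely of the form
$\Lambda=\delta_1^{a_1}\cdots\delta_r^{a_r}\Lambda_0$ with $a_j\in\Z$ and
$h_j(\Lambda_0)=1$ for all $j$. It occurs in $D_p(s)$ exactly when all
$a_j\geq0$. The function
$\widetilde w=w\prod_j\max(1,h_j)^{-2k_js}$ is again a weight, and
$$w(\Lambda)=w(\Lambda_0)\prod_jp^{-a_jk_js},\qquad
\widetilde w(\Lambda)=w(\Lambda_0)\prod_jp^{-|a_j|k_js},$$
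where $|a_j|$ is the ordinary absolute value. As
$\sum_{a\in\Z}x^{|a|}=(1+x)\sum_{a\geq0}x^a$, the sum of $\widetilde w$
over \emph{all} lattices is $D_p(s)\prod_j(1+p^{-k_js})$.

The matrices whose columns span $M\Zp^n$ form the set $M\GL_n(\Zp)$, which
has measure $|\det M|^n\prod_{i=1}^n(1-p^{-i})$. Hence
\begin{equation}\label{unfolded}
\prod_{j=1}^r(1+p^{-k_js})\prod_{i=1}^n(1-p^{-i})\cdot D_p(s)
=\int_{\Mat_n(\Qp)}\widetilde w(M)\,|\det M|^{-n}\,|\tud M|.
\end{equation}
The integral is finite by (ii), so it is reciprocal with factor $p^{n^2}$
by Theorem~\ref{integrals}. Inverting $p$ multiplies the product in front
of $D_p(s)$ by $(-1)^np^{\binom{n+1}2+(k_1+\dots+k_r)s}$. Divide by this
product and use $n^2-\binom{n+1}2=\binom n2$.
\end{proof}

\section{Applications to groups and rings}\label{sec applications}

\subsection{Subring zeta functions}\label{sec rings}

We prove Theorem~\ref{rings}. Factoring out the torsion ideal changes only
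finitely many of the $L_p$, so we may assume that $L=\Z^n$ additively. For
an invertible matrix $M$ with columns $m_1,\dots,m_n$, let $c(M)$ consist
of the coordinates of the vectors $M^{-1}(m_i\cdot m_j)$, where the dot is
the product of $L$, extended bilinearly. These coordinates are rational
functions of $M$, homogeneous of degree $1$. So the norm function
\begin{equation}\label{height}
h(M)=\|M,c(M)\|
\end{equation}
satisfies $h(pM)=p^{-1}h(M)$.

The lattice $\Lambda=M\Zp^n$ lies in $L_p$ if and only if $\|M\|\leq1$, and
it is closed under multiplication if and only if $\|c(M)\|\leq1$. Thus
$\Lambda$ is a subring of $L_p$ if and only if $h(M)\leq1$. By homogeneity,
$h(M)=p^a$ for the least $a\in\Z$ such that $p^a\Lambda$ is a subring of
$L_p$. In particular $h$ is defined on lattices, and
$$\zeta_{L,p}(s)=\sum_{h(\Lambda)\leq1}w(\Lambda),\qquad w(M)=|\det M|^s.$$
This series converges for $s>n-1$ by \eqref{abelian}, and
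$w(pM)=p^{-ns}w(M)$. Proposition~\ref{lattices}, with $r=1$, $h_1=h$,
$\delta_1=p$ and $k_1=n$, now gives both parts of Theorem~\ref{rings}. In
this case \eqref{unfolded} is the identity \eqref{key}.\qed

\subsection{Subgroup and conjugacy zeta functions}\label{sec conj}

We first recall the Malcev and Lazard correspondences (see
\cite[Section~4]{GSS}, \cite[Section~2]{SV} and
\cite[Chapters 9 and 10]{Khukhro}). Let $G$ be a $\T$-group of class $c$.
There is a torsion-free Lie ring $L$ of class $c$ such that the ranks of
$L$, $[L,L]$ and $Z(L)$ are the Hirsch lengths of $G$, $[G,G]$ and $Z(G)$,
and such that the following holds for almost all $p$, all of them greater
than $c$. The pro-$p$ completion $\widehat G_p$ is the set $L_p$ with the
Baker--Campbell--Hausdorff product. Its open subgroups are the subrings of
finite index, its open normal subgroups are the ideals of finite index,
and group indices agree with additive indices. Conjugation by $x$ is the
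linear map $e^{\ad x}$.

From now on $p$ is such a prime. As $G$ is nilpotent, its subgroups of
$p$-power index correspond to the open subgroups of $\widehat G_p$, and
this correspondence respects index and conjugacy. So
$\zeta_{G,p}(s)=\zeta_{L,p}(s)$, and Corollary~\ref{groups} follows from
Theorem~\ref{rings}. Since $(\ad x)^c=0$ and $p>c$, the exponential and
logarithm series show that, for $x\in L_p$,
\begin{equation}\label{explog}
\parbox{0.78\textwidth}{each of $\ad x$ and $e^{\ad x}-1$ is a polynomial
in the other, with coefficients in $\Zp$ and without constant term.}
\end{equation}

For an $a\times b$ matrix $A$ over $\Qp$, let $\ind A$ be the index of
$\{x\in\Zp^b\mid Ax\in\Zp^a\}$ in $\Zp^b$. Let $\Min A$ be the set of the
minors of $A$ of all sizes. If $A$ is alternating, let $\Pf A$ be the set
of the Pfaffians of its principal submatrices of even size. Both sets
contain $1$, from the empty submatrix.

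\begin{lemma}\label{index}
We have $\ind A=\|\Min A\|$. If $A$ is alternating then
$\ind A=\|\Pf A\|^2$.
\end{lemma}

\begin{proof}
The minors of size $j$ are the entries of $\bigwedge^jA$. So neither
$\ind A$ nor $\|\Min A\|$ changes if $A$ is multiplied, on either side, by
a matrix invertible over $\Zp$. We may thus assume that $A$ is diagonal,
with entries $\alpha_i$, and then both equal $\prod_i\max(1,|\alpha_i|)$.

If $A$ is alternating, the Pfaffians of size $2j$ are the coordinates of
$\beta^{\wedge j}/j!$, where $\beta$ is the $2$-form with matrix $A$. So
$\|\Pf A\|$ is invariant under $A\mapsto P^tAP$ for $P\in\GL_b(\Zp)$. We
may thus assume that $A$ is a direct sum of a zero matrix and blocks
$\left(\begin{smallmatrix}0&\alpha_i\\-\alpha_i&0\end{smallmatrix}\right)$.
Then $\|\Pf A\|=\prod_i\max(1,|\alpha_i|)$, and $\ind A$ is its square.
\end{proof}

We now prove Theorem~\ref{conj}. For a lattice $\Lambda=M\Zp^n$ put
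$\mathcal N(\Lambda)=\{x\in L_p\mid[x,\Lambda]\subseteq\Lambda\}$. Let
$A(M)$ be the $n^2\times n$ matrix of the linear map
$x\mapsto M^{-1}(\ad x)M$. Its entries are rational functions of $M$, and
Lemma~\ref{index} gives $|L_p:\mathcal N(\Lambda)|=\|\Min A(M)\|$. If
$\Lambda$ is a subring of $L_p$ then, by \eqref{explog},
$\mathcal N(\Lambda)$ is its normaliser in $\widehat G_p$, so this index
is the number of its conjugates. With $h$ as in \eqref{height}, we obtain
$$\zcc_{G,p}(s)=\sum_{h(\Lambda)\leq1}w(\Lambda),\qquad
w(M)=|\det M|^s\,\|\Min A(M)\|^{-1}.$$
The series is dominated by \eqref{abelian}. Since
$\mathcal N(p\Lambda)=\mathcal N(\Lambda)$, we have
$w(p\Lambda)=p^{-ns}w(\Lambda)$. Proposition~\ref{lattices}, with $r=1$,
$\delta_1=p$ and $k_1=n$, gives Theorem~\ref{conj}.\qed

\subsection{Normal zeta functions in class $2$}\label{sec normal}

We prove Theorem~\ref{normal}. With $L$ as in Section~\ref{sec conj}, we
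have to count the ideals of $L_p$. Choose a basis $x_1,\dots,x_n$ of $L$
whose last $n-d$ members form a basis of $Z(L)$; here $0<d<n$. Write
vectors as $v=(v',v'')\in\Qp^d\times\Qp^{n-d}$. Then $[x_i,v]=(0,B_iv')$
for $i\leq d$, with integer matrices $B_i$. By the definition of the
centre, the matrix obtained by stacking $B_1,\dots,B_d$ has rank $d$. We
discard the finitely many primes modulo which its rank is smaller, so that
\begin{equation}\label{saturated}
v'\text{ is integral whenever }B_1v',\dots,B_dv'\text{ are integral.}
\end{equation}

Let $M''$ consist of the last $n-d$ rows of $M$, and put
$$h_1(M)=\|M''\|,\qquad h_2(M)=\max_{i\leq d}\|M^{-1}(\ad x_i)M\|.$$
These are norm functions defined on lattices. The inequality
$h_1(\Lambda)\leq1$ says that $v''$ is integral for all $v\in\Lambda$, and
$h_2(\Lambda)\leq1$ says that $[L_p,\Lambda]\subseteq\Lambda$. Suppose that
both hold, and let $v\in\Lambda$. Then $(0,B_iv')\in\Lambda$, so every
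$B_iv'$ is integral, and $v\in L_p$ by \eqref{saturated}. Thus the ideals
of finite index in $L_p$ are exactly the lattices with
$h_1(\Lambda),h_2(\Lambda)\leq1$.

Define $\delta_1v=pv$ and $\delta_2v=(pv',v'')$. The map $\delta_1$
multiplies $h_1$ by $p^{-1}$ and preserves $h_2$. The map $\delta_2$
preserves $h_1$, and it multiplies $h_2$ by $p^{-1}$ because
$\delta_2^{-1}(\ad x_i)\delta_2=p\ad x_i$. The two maps multiply
$w=|\det M|^s$ by $p^{-ns}$ and $p^{-ds}$, respectively. Convergence again
follows from \eqref{abelian}. Proposition~\ref{lattices}, with $r=2$ and
$(k_1,k_2)=(n,d)$, gives Theorem~\ref{normal}.\qed

\subsection{Representation zeta functions}\label{sec reps}

We prove Theorem~\ref{reps} directly from Theorem~\ref{integrals}. The
reduction to the sum \eqref{orbit sum} is known (cf.\ \cite{HMR},
\cite[Section~3.4]{Voll10} and \cite{SV}). We derive it from two classical
results, the second of which is a version of Howe's orbit method
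\cite{Howe}.

\begin{quoted}[{\cite[Theorem 6.6]{LM}}]
Every finite-dimensional irreducible complex character of a $\T$-group is
twist-equivalent to one that factors through a finite quotient.
\end{quoted}

\begin{quoted}[\cite{Kazhdan,BS}]
Let $\mathfrak g$ be a nilpotent Lie ring of $p$-power order and of class
less than $p$, and let $P$ be the set $\mathfrak g$ with the
Baker--Campbell--Hausdorff product. Then
$\Omega\mapsto|\Omega|^{-1/2}\sum_{\omega\in\Omega}\omega$ is a bijection
from the set of $P$-orbits in $\Hom(\mathfrak g,\mathbb C^*)$ to the set of
irreducible characters of $P$.
\end{quoted}

A finite quotient of $G$ is the product of a $p$-group and a group of order
prime to $p$. In an irreducible character of $p$-power degree, the factor
belonging to the second group is linear. So every twist class of $p$-power
degree contains a character of a finite $p$-quotient. If two such
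characters differ by a linear character $\lambda$, then taking determinants
shows that $\lambda$ has $p$-power order. Hence $\zirr_{G,p}(s)$ counts the
continuous irreducible characters of $\widehat G_p$ up to continuous
twists.

Let $L$ be as in Section~\ref{sec conj}, and put $L'=[L,L]\cong\Z^n$. By
the orbit method for the quotients $L_p/p^kL_p$, the characters to be
counted correspond to the orbits $\Omega$ in the Pontryagin dual of $L_p$,
and have degrees $|\Omega|^{1/2}$. If $J$ is $L_p$ or $L'_p$, then
$(e^{\ad x}-1)J=[x,J]$ by \eqref{explog}. So, for $\omega$ in the dual of
$L_p$,
\begin{equation}\label{stabiliser}
\text{the stabiliser of }\omega|_J\text{ is }
\{x\in L_p\mid\omega([x,J])=1\}.
\end{equation}
In particular the linear characters are the $\lambda$ that are trivial on
$L'_p$, and twisting by $\lambda$ sends $\Omega$ to $\lambda\Omega$. As
restriction to $L'_p$ is surjective on duals, the twist classes correspond
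bijectively to the orbits in the dual of $L'_p$.

Fix bases $(x_j)$ of $L$ and $(z_k)$ of $L'$. The second basis gives a
pairing $\langle\,,\rangle:\Qp^n\times L'_p\to\Qp$ that identifies the
dual of $L'_p$ with $\Qp^n/\Zp^n$. Consider the matrices of integral
linear forms
$$\mathcal R(y)=\bigl(\langle y,[x_i,x_j]\rangle\bigr)_{i,j},\qquad
\mathcal S(y)=\bigl(\langle y,[z_k,x_j]\rangle\bigr)_{k,j}.$$
By \eqref{stabiliser}, the orbit of $y+\Zp^n$ has $\ind\mathcal S(y)$
elements, and the orbit of any of its extensions to $L_p$ has
$\ind\mathcal R(y)$ elements. Therefore
\begin{equation}\label{orbit sum}
\zirr_{G,p}(s)=\sum_{y\in\Qp^n/\Zp^n}
(\ind\mathcal R(y))^{-s/2}(\ind\mathcal S(y))^{-1}.
\end{equation}
Each coset of $\Zp^n$ has measure $1$, so Lemma~\ref{index} turns this into
$$\zirr_{G,p}(s)=\int_{\Qp^n}
\|\Pf\mathcal R(y)\|^{-s}\,\|\Min\mathcal S(y)\|^{-1}\,|\tud y|.$$
(For the Heisenberg group this is the integral of Example~\ref{example}.)
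The brackets $[x_i,x_j]$ span $L'$, so $\|\mathcal R(y)\|=\|y\|$. Hence the
integrand is at most $\|1,y\|^{-s}$, and the integral is finite for $s>n$.
Theorem~\ref{integrals} with $m=n$ gives Theorem~\ref{reps}.\qed

\end{document}
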